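# All Ramanujan-type identities for generalized Lambert series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dixit and Maji found a closed transformation of $\sum n^a/(e^{n^Nx}-1)$ when $N$ is a positive integer and $a-N$ is an even integer. We extend it to every rational $N$ and prove that the extended family is complete: it generates all linear identities among these series, for all real $N>0$ and complex $a$. We also determine which multiple series $\sum\prod n_i^{a_i}\exp(-x\prod n_i^{N_i})$ satisfy such an identity, up to differentiation. Finally, we give an exact transformation with an integral remainder for all $N$ and $a$.

## 1. Introduction

For real $N>0$, $a\in\mathbb C$ and $\operatorname{Re}x>0$, put
$$L_{N,a}(x)=\sum_{n\ge1}\frac{n^a}{e^{n^Nx}-1}.$$

### Known results

Ramanujan's formula for $\zeta(2m+1)$ is a transformation of $L_{1,a}$ with $a$ odd. In the Lost Notebook he wrote down $L_{N,a}$ with $N\in\mathbb N$ and $a-N$ even, but gave no formula. After work of Wigert and of Kanemitsu, Tanigawa and Yoshimoto [KTY], Dixit and Maji [DM] treated all these cases. Their formula is *closed*: it contains only finitely many Lambert series and elementary terms. For odd $N$ it links $\zeta(2m+1)$ with $\zeta(2Nm+1)$.

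The strongest related results I know are the following.

- Dixit, Gupta, Kumar and Maji [DGKM] added a Hurwitz parameter, keeping $N\in\mathbb N$ and $a-N$ even.
- Banerjee, Dixit and Gupta [BDG] treated all complex $a$ for $N\in\mathbb N$, extending the case $N=1$ in [DKK]. Their general formula contains an infinite series of Meijer $G$-functions.
- The case $a=N$ is the logarithmic derivative of a generalized eta transformation [Z]. Krätzel [K] obtained such a transformation for rational $N$.
- Other general constructions of Ramanujan-type identities are given by Franke [F], using generalized Dirichlet series, and in [CCVW].

These works construct identities. The main result here is a converse, which determines all of them.

### The identities

Put $\Lambda_{N,a}=\frac12\zeta(-a)+L_{N,a}$, where $\zeta(1)$ is to be read as Euler's constant $\gamma$. Let $J_q=\{1-q,3-q,\dots,q-1\}$. Powers are principal.

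**Theorem 1.** *Let $p,q$ be coprime positive integers, let $k,l\in\mathbb Z$, and put $h=pk+ql$. For $\operatorname{Re}y>0$ put $z_j=y^{1/q}e^{i\pi j/(2q)}$ and $\hat z_j=y^{-1/p}e^{i\pi j/(2p)}$. Then*
$$\begin{aligned}&\frac{(-1)^k}{q}\sum_{j\in J_q}z_j^{1-2k}\,\Lambda_{\frac pq,\frac{p-2h}q}(2\pi z_j)+\frac{(-1)^l}{p}\sum_{j\in J_p}\hat z_j^{\,1-2l}\,\Lambda_{\frac qp,\frac{q-2h}p}(2\pi\hat z_j)\\&\qquad=-\frac1\pi\sum_{n\in\mathbb Z}(-1)^n\zeta(2k-2qn)\,\zeta(2l+2pn)\,y^{-2n}+\delta .\end{aligned}\tag{1}$$
*The sum over $n$ is finite. If $2h\ne p+q$, then $\delta=0$. If $2h=p+q$, then $r=(1-2k)/q$ is an odd integer and $\delta=\sin(\pi r/2)\,y^r\log y/(2pq)$.*

Every integer $h$ occurs. The case $q=1$ gives Theorems 1.1–1.4 of [DM], and $h=0$ corresponds to Krätzel's transformation.

For odd $p,q$ and $m\in\mathbb Z$, put
$$S^{(m)}_{p,q}(y)=\frac1q\sum_{|j|\le (q-1)/2}(-1)^{j+\frac{q-1}2}\sum_{n\ge1}\frac{n^{-2pm-1}}{\exp\big(2\pi(n^py)^{1/q}e^{i\pi j/q}\big)-1}.$$
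Taking $1-2k=q$ and $1-2l=-p(2m+1)$ in (1) gives, for $m\ne0$,
$$\begin{aligned}&y^{-m}\Big(\frac{\zeta(2pm+1)}{2q}+S^{(m)}_{p,q}(y)\Big)-(-y)^m\Big(\frac{\zeta(2qm+1)}{2p}+S^{(m)}_{q,p}(1/y)\Big)\\&\qquad=-\frac1\pi\sum_{\nu\in\mathbb Z}(-1)^\nu\zeta\big(1+q(2\nu-1)\big)\,\zeta\big(1+p(2m+1-2\nu)\big)\,y^{2\nu-m-1}.\end{aligned}\tag{2}$$
For example, with $p=5$, $q=3$, $y=1$, the choices $m=1$ and $m=0$ in (1) give
$$\frac{\zeta(11)}6+\frac{\zeta(7)}{10}+S^{(1)}_{5,3}(1)+S^{(1)}_{3,5}(1)=\frac{\pi^9}{85050},\qquad \gamma=15\big(S^{(0)}_{3,5}(1)-S^{(0)}_{5,3}(1)\big).$$

### Completeness

A *term* is an expression $y^\mu L_{N,a}(cy^\lambda)$ with
$$N>0,\qquad a,\mu\in\mathbb C,\qquad \operatorname{Re}c>0,\qquad \lambda\in\mathbb R\setminus\{0\}.$$
A function of $y>0$ is *elementary* if it is a finite linear combination of functions $y^\nu\log^jy$ with $\nu\in\mathbb C$ and $j\in\mathbb Z_{\ge0}$. An *identity* is a formal finite linear combination of terms whose sum is elementary. A series *occurs* in an identity if it has a nonzero coefficient after terms with equal parameters are collected.

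**Theorem 2 (main theorem).** *Every identity is a linear combination of identities obtained from (1) by replacing $y$ with $cy^\lambda$, where $\operatorname{Re}c>0$ and $\lambda>0$, and multiplying by a power of $y$.*

*In particular, $L_{N,a}$ occurs in some identity if and only if $N$ is rational, say $N=p/q$ in lowest terms, and $qa-p$ is an even integer.*

Thus, for integer $N$, Ramanujan's condition that $a-N$ be even is necessary as well as sufficient.

Dixit and Maji noted that their formula links neither $\zeta(5)$ with $\zeta(33)$ nor any $\zeta(4i+1)$ with any $\zeta(4j+3)$. This limitation is intrinsic to the corresponding Lambert series.

**Corollary 3.** *Let $m\ne m'$ be positive integers. Consider identities in which every series has $a=-2m-1$ or $a=-2m'-1$, with no restriction on the exponents $N$. All such identities split into one identity for each value of $a$ if and only if $m$ and $m'$ have different $2$-adic valuations.*

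More generally, allow terms $y^\mu\Theta(cy^\lambda)$ built from any series
$$\Theta(x)=\sum_{n_1,\dots,n_d\ge1}n_1^{a_1}\cdots n_d^{a_d}\exp\big(-x\,n_1^{N_1}\cdots n_d^{N_d}\big),\qquad d\ge1,\ N_i>0,\ a_i\in\mathbb C.\tag{3}$$
The order of the pairs $(N_i,a_i)$ is ignored. The series $L_{N,a}$ has the pairs $(1,0)$ and $(N,a)$. Derivatives of $\Theta$ are again of the form (3), up to sign.

**Theorem 4.** *Put $P_i=\{t\in\mathbb C:N_it-a_i\in\mathbb Z\}$. Some derivative $\Theta^{(r)}$, $r\ge0$, occurs in an identity among series (3) if and only if both of the following hold.*

- **(C)** *$\mathbf 1_{P_1}+\dots+\mathbf 1_{P_d}=\mathbf 1_{\mathbb Z}+\mathbf 1_P$ for some progression $P=\beta+\alpha\mathbb Z$ with $\alpha>0$, $\beta\in\mathbb C$.*
- **(D)** *The integers $n$ for which some $N_in-a_i$ is an even integer have density greater than $1/2$.*

Jacobi's series $\sum e^{-n^2x}$ passes this test. So does $\sum_{k,m,n} m^{-1/2}e^{-xn\sqrt{km}}$, with density $3/4$. The series $\sum_{k,m,n}e^{-xkmn}$ fails (C).

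### All parameters

For the parameters excluded by Theorem 2, a transformation must contain some other function. One integral of elementary functions, evaluated at two points, is enough.

Fix $N>0$ and $a\in\mathbb C$. Let $K$ be an integer nearest to $N/2$, and put $\eta=\pi(N-2K)/2$. Choose an integer $M\ge1$ with $MN+\operatorname{Re}a>0$. For $|\arg z|\le\pi/2$, $z\neq0$, put $\theta=\arg z/(N+1)$ and
$$\Psi(z)=\int_0^{\infty e^{-i\theta}}\Big(\frac1{e^{zv^N}-1}-\sum_{n=0}^M\frac{B_n}{n!}(zv^N)^{n-1}\Big)\frac{v^a\,dv}{e^{2\pi v}-1}.$$
Here $B_n$ are the Bernoulli numbers, with $B_1=-\frac12$.

**Theorem 5.** *For $x>0$, put $X_{k,\pm}=(2\pi/x)^{1/N}e^{\pm i\pi(2k+1)/(2N)}$ and $b=(1+a)/N$. Then*
$$\begin{aligned}L_{N,a}(x)={}&\sum_{n=0}^M\frac{B_n}{n!}\zeta(N-Nn-a)x^{n-1}+\frac{\Gamma(b)\zeta(b)}{Nx^b}\\&+\frac1N\sum_\pm\sum_{k=0}^{K-1}(-1)^kX_{k,\pm}^{1+a}\,L_{1/N,\,b-1}(\mp2\pi iX_{k,\pm})+(-1)^K\sum_\pm e^{\pm i\pi(1+a)/2}\Psi(xe^{\pm i\eta}).\end{aligned}$$
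*If $b\in\{1,0,\dots,1-M\}$, the first line is interpreted by continuity in $a$.*

This covers every $(N,a)$ in [BDG], and removes the restriction $N\in\mathbb N$.

Theorems 1 and 5 use the classical Mellin method, and their novelty is the range of parameters. Theorems 2 and 4 are, to my knowledge, the first classifications of such identities. They rest on an independence theorem for gamma and zeta functions, proved in §3. Hurwitz and character twists are not treated here.

## 2. Mellin transforms and the proof of Theorem 1

We use the functional equation in the form
$$\zeta(1-s)=2(2\pi)^{-s}\cos(\pi s/2)\,\Gamma(s)\zeta(s).\tag{4}$$
For a term $f(y)=y^\mu\Theta(cy^\lambda)$, define the meromorphic function
$$\tilde f(t)=|\lambda|^{-1}c^{-s}\,\Gamma(s)\prod_i\zeta(N_is-a_i),\qquad s=(t+\mu)/\lambda .\tag{5}$$
Termwise integration shows that $\tilde f(t)=\int_0^\infty f(y)y^{t-1}dy$ when $\lambda\operatorname{Re}t$ is large. Since $|\arg c|<\pi/2$, the function $\tilde f$ decays exponentially in vertical strips.

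Extend $f\mapsto\tilde f$ linearly. Write a combination of terms as $F=F_++F_-$, according to the sign of $\lambda$.

**Lemma 6.** *$F$ is an identity if and only if $\tilde F=0$. In that case $\tilde F_+$ has finitely many poles, and $F(y)$ is the sum of the residues of $\tilde F_+(t)y^{-t}$.*

*Proof.* Suppose $F=E$ is elementary. The function
$$H(t)=\int_1^\infty F_+\,y^{t-1}dy-\int_0^1F_-\,y^{t-1}dy$$
is entire. For $\operatorname{Re}t\gg0$ we have $\tilde F_+=H+\int_0^1Ey^{t-1}dy$. For $\operatorname{Re}t\ll0$ we have $\tilde F_-=-H+\int_1^\infty Ey^{t-1}dy$. The two integrals of $E$ continue to rational functions with sum zero. Hence $\tilde F=0$.

Conversely, if $\tilde F_+=-\tilde F_-$, this function has no poles for $|\operatorname{Re}t|$ large, and so has finitely many. For large $T$, Mellin inversion gives
$$F(y)=\frac1{2\pi i}\Big(\int_{(T)}-\int_{(-T)}\Big)\tilde F_+(t)y^{-t}dt .$$
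This is the stated sum of residues, which is elementary. ∎

**Proof of Theorem 1.** By analytic continuation we may take $y>0$. Put $a=(p-2h)/q$, $\hat a=(q-2h)/p$, and
$$s=qt+1-2k,\qquad w=-pt+1-2l,\qquad W=\zeta(1-s)\zeta(1-w).\tag{6}$$
Then $ps/q-a=1-w$ and $qw/p-\hat a=1-s$. Also
$$\cos\frac{\pi s}2=-(-1)^k\sin\frac{\pi qt}2,\qquad\cos\frac{\pi w}2=(-1)^l\sin\frac{\pi pt}2.\tag{7}$$
Put
$$D_q(t)=\sum_{j\in J_q}e^{i\pi jt/2}=\frac{\sin(\pi qt/2)}{\sin(\pi t/2)}.$$

Let $F$ be the left side of (1) with $L$ in place of $\Lambda$. By (4), (5) and (7),
$$\begin{aligned}\tilde F_+&=(-1)^kD_q(t)(2\pi)^{-s}\Gamma(s)\zeta(s)\zeta(1-w)=-\frac W{2\sin(\pi t/2)},\\ \tilde F_-&=(-1)^lD_p(t)(2\pi)^{-w}\Gamma(w)\zeta(w)\zeta(1-s)=\frac W{2\sin(\pi t/2)}.\end{aligned}\tag{8}$$
So Lemma 6 applies. The possible poles are the even integers $t$ and the points where $s=0$ or $w=0$. The latter are not even integers, since $s$ and $w$ are odd at even $t$. The residues at $t=2n$ give the sum over $n$ in (1), which is finite because of the trivial zeros of $\zeta$.

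Note that $ps+qw=p+q-2h$. If this is nonzero, the points $s=0$ and $w=0$ are distinct. By the middle expressions in (8), the residues of $\tilde F_+y^{-t}=-\tilde F_-y^{-t}$ there are
$$-\frac{(-1)^k}{q}\,\frac{\zeta(-a)}2\sum_{j\in J_q}z_j^{1-2k}\qquad\text{and}\qquad-\frac{(-1)^l}{p}\,\frac{\zeta(-\hat a)}2\sum_{j\in J_p}\hat z_j^{\,1-2l}.$$
Moving them to the left side changes $L$ into $\Lambda$.

If $2h=p+q$, then $1-2k=qr$ and $1-2l=-pr$ with $r$ odd. Put $\varepsilon=t+r$ and $\chi=\sin(\pi r/2)$. Then
$$\tilde F_+=\frac{\chi\,\zeta(1-q\varepsilon)\zeta(1+p\varepsilon)}{2\cos(\pi\varepsilon/2)},\qquad \operatorname*{Res}_{\varepsilon=0}\tilde F_+y^{-t}=\chi y^r\Big(\frac{\log y}{2pq}-\frac\gamma{2q}+\frac\gamma{2p}\Big).$$
Here $(-1)^k\sum z_j^{1-2k}=\chi y^r$ and $(-1)^l\sum\hat z_j^{\,1-2l}=-\chi y^r$. So the terms with $\gamma$ change $L$ into $\Lambda$, and the remaining term is $\delta$. ∎

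## 3. An independence theorem

A *form* is a function $u(t)=\alpha t+\beta$ with slope $\alpha>0$ and $\beta\in\mathbb C$. For any affine $u$ with nonzero real slope, let $[u]$ be the indicator function of $\{t:u(t)\in\mathbb Z\}$. Two forms have the same $[u]$ exactly when they differ by an integer.

A *gamma quotient* is a finite product $G=\prod_k\Gamma(v_k)^{e_k}$, with forms $v_k$ and $e_k=\pm1$. Its *pattern* is $[G]=\sum e_k[v_k]$. For a finite multiset $U$ of forms, put $Z_U=\prod_{u\in U}\zeta(u)$. Let $\mathcal K$ be the field generated over $\mathbb C(t)$ by all $e^{ct}$, $c\in\mathbb C$.

**Proposition 7.**

1. *If $[G]=0$, then $G=R(t)e^{bt}$ with $R$ rational and $b$ real.*
2. *Products $G_jZ_{U_j}$ with distinct pairs $([G_j],U_j)$ are linearly independent over $\mathcal K$.*

Related results are known for gamma functions with integer slopes [H] and for shifts of $\zeta$ [CF]. The link between gamma identities and exact covering systems also appears in [EKP]. We need both functions together, with possibly incommensurable slopes.

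Let $\mathcal P$ be the ring of functions that are holomorphic and of polynomial growth on $\{|\arg t|\le3\pi/4,\ |t|\ge R\}$ for some $R$. By Stirling's formula, for $v=\alpha t+\beta$ the function
$$g_v(t)=\Gamma(v)\,e^{-\alpha t\log t-bt},\qquad b=\alpha\log\alpha-\alpha,\tag{9}$$
is asymptotic to a nonzero constant times $t^{\beta-1/2}$. Hence every gamma quotient can be written as
$$G=g\,e^{\kappa t\log t+bt},\qquad g=\prod_kg_{v_k}^{e_k},\qquad g^{\pm1}\in\mathcal P,\quad \kappa,b\in\mathbb R.\tag{10}$$

The next lemma is a version of Watson's uniqueness theorem.

**Lemma 8.** *If $h\in\mathcal P$ is $O(e^{-\epsilon|t|})$ on a ray $\arg t=\theta$, where $\epsilon>0$ and $|\theta|<3\pi/4$, then $h=0$.*

*Proof.* Put $\phi=2\theta/3$ and $z_0=R'e^{i\phi}$. For large $R'$ and $n$, the function $f(z)=(z+z_0)^{-n}h((z+z_0)^{3/2})$ is holomorphic and bounded on $\operatorname{Re}z\ge0$. It is $O(e^{-\epsilon|z|^{3/2}})$ on the ray $\arg z=\phi$.

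For $A>0$, apply the Phragmén–Lindelöf principle to $e^{Az}f(z)$ in the two sectors into which this ray cuts the half-plane. Both have opening less than $\pi$, so $e^{Az}f$ is bounded. Its values on the imaginary axis then give $|e^{Az}f(z)|\le\sup|f|$. Let $A\to\infty$. ∎

Each $Z_U$ is a general Dirichlet series $\sum_\omega z(\omega)e^{-\omega t}$, absolutely convergent for large $\operatorname{Re}t$. Its frequencies $\omega$ are nonnegative, with finitely many below any bound. We set $z(\omega)=0$ for all other $\omega\in\mathbb C$.

**Lemma 9.** *Suppose a finite sum $\sum_ih_i\,e^{\kappa_it\log t+c_it}Z_{U_i}$ vanishes, where $h_i\in\mathcal P$, $\kappa_i\in\mathbb R$ and $c_i\in\mathbb C$. Let $z_i$ be the coefficients of $Z_{U_i}$. Then, for all $\kappa$ and $c$,*
$$H_{\kappa,c}:=\sum_{i:\,\kappa_i=\kappa}z_i(c_i-c)\,h_i=0.$$

*Proof.* Suppose not. Choose $\theta\in(0,\pi/4)$ such that $c\mapsto\operatorname{Re}(ce^{i\theta})$ is injective on the countable set of numbers $c_i-\omega$. Take the largest $\kappa$ for which some $H_{\kappa,c}\ne0$. Among these $c$, take the one with $\operatorname{Re}(ce^{i\theta})$ largest. It exists because the frequencies are discrete.

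Divide the relation by $e^{\kappa t\log t+ct}$ and let $t\to\infty$ on the ray $\arg t=\theta$. All contributions that come earlier in this ordering sum to zero. Terms with $\kappa_i<\kappa$ are exponentially small. So are the remaining tails of the Dirichlet series with $\kappa_i=\kappa$, by absolute convergence. Hence $H_{\kappa,c}$ is exponentially small on the ray, contradicting Lemma 8. ∎

The next proof adapts the classical derivations of Dirichlet series attached to primes (see [P]). A counting argument handles the different slopes.

**Lemma 10.** *The functions $e^{ct}Z_U$, for distinct pairs $(c,U)$, are linearly independent over $\mathbb C$.*

*Proof.* Suppose $\sum_jC_je^{c_jt}Z_{U_j}=0$ with all $C_j\ne0$. By Lemma 9 we may compare coefficients of exponentials. In particular the terms with a given $\operatorname{Im}c_j$ sum to zero, so we may assume all $c_j$ are real.

Choose such a relation with $\max_j|U_j|$ minimal. This maximum is positive, since distinct exponentials are independent. Rescale $t$ so that the least slope occurring is $1$. Let $m_j(\beta)$ be the multiplicity of $t+\beta$ in $U_j$.

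Separating the factors of slope $1$, write
$$C_je^{c_jt}Z_{U_j}=\sum_{n\ge1}b_j(n)n^{-t}\sum_{\xi\in\Xi}d_j(\xi)\xi^{-t}=\sum_{x>0}E_j(x)x^{-t}.$$
Here $b_j$ is multiplicative, and $b_j(\ell)=\sum_\beta m_j(\beta)\ell^{-\beta}$ for primes $\ell$. All other slopes exceed $1$. So the common set $\Xi\subset(0,\infty)$ satisfies $\sum_{\xi\in\Xi}\xi^{-\sigma}<\infty$ for some $\sigma\in(0,1)$, and it has $O(X^\sigma)$ elements up to $X$.

Fix $x>0$. Call a prime $\ell$ *bad* if $n\xi=\ell x$ for some $\xi\in\Xi$ and some $n$ not divisible by $\ell$. In that case $\xi\le\ell x$, and $\ell$ is the numerator of the rational number $\xi/x$. Thus $\xi$ determines $\ell$, and only $O(X^\sigma)$ primes up to $X$ are bad.

Let $\ell$ be a large prime that is not bad. The solutions of $n\xi=\ell x$ are exactly those with $n=\ell n'$ and $n'\xi=x$. There are finitely many such $n'$, so $\ell\nmid n'$. Therefore
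$$0=\sum_jE_j(\ell x)=\sum_jb_j(\ell)E_j(x)=\sum_\beta\ell^{-\beta}\sum_jm_j(\beta)E_j(x).$$
Hence the function $z\mapsto\sum_\beta e^{-\beta z}\sum_jm_j(\beta)E_j(x)$ has $\gg X/\log X$ zeros in $|z|\le\log X$. It is entire of exponential type, so Jensen's formula shows that it vanishes identically.

Thus $\sum_jm_j(\beta)E_j(x)=0$ for all $\beta$ and $x$. This means
$$\sum_jm_j(\beta)\,C_je^{c_jt}\,Z_{U_j}/\zeta(t+\beta)=0 .$$
If $t+\beta$ occurs in some $U_j$, this is a nontrivial relation with smaller $\max|U_j|$, a contradiction. ∎

**Proof of Proposition 7.** (1) The zeros and poles of $G$ lie in a horizontal strip, and there are none for $\operatorname{Re}t\gg0$. For $\operatorname{Re}t\ll0$, the order of $G$ at $t$ is $-[G](t)=0$. So there are finitely many. Since $G$ is a quotient of entire functions of order at most one, Hadamard's theorem gives $G=Re^{bt}$. Comparison with (10) shows that $b$ is real.

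(2) Clearing denominators, consider a relation $\sum f_jG_jZ_{U_j}=0$ in which each $f_j$ is a finite sum of functions $R(t)e^{ct}$ with $R$ rational.

*Separating the zeta factors.* Use (10) to expand the relation as in Lemma 9. For fixed $\kappa$ and fixed large $t_0>0$, the equalities $H_{\kappa,c}(t_0)=0$ say that
$$\sum_{\kappa_i=\kappa}h_i(t_0)e^{c_it}Z_{U_i}(t)=0\quad\text{for all }t .$$
By Lemma 10, the part of this sum with a given $U_i$ vanishes. Put $t=t_0$, multiply by $e^{\kappa t_0\log t_0}$, and sum over $\kappa$. This gives $\sum_{U_j=U}f_jG_j=0$ for each $U$.

*Separating the gamma factors.* Suppose $\sum f_jG_j=0$, with distinct patterns, all $f_j\neq0$, and as few terms as possible. Write $G_j=g_je^{\kappa_jt\log t+b_jt}$ as in (10). Apply Lemma 9 to an exponential coming from $f_1G_1$. This yields
$$\sum_{j\in J}R_jg_j=0,\tag{11}$$
where $1\in J$, the $R_j$ are nonzero rational functions, and $\kappa_j=\kappa_1$ for $j\in J$. In particular $|J|\ge2$.

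For $G=\prod\Gamma(v_k)^{e_k}$, put $T_G=\prod(1-e^{2\pi iv_k})^{e_k}\in\mathcal K$. The order of $T_G$ at $t$ is $[G](t)$, so the functions $T_j=T_{G_j}$ are distinct.

Let $v=\alpha t+\beta$, $\operatorname{Im}t>0$ and $\tau=-t$. With $b$ as in (9), the reflection formula gives
$$g_v(t)(1-e^{2\pi iv})=-2\pi i\,e^{\pi i\beta}\,\frac{e^{\alpha\tau\log\tau+b\tau}}{\Gamma(\alpha\tau+1-\beta)}.$$
As a function of $\tau$, the right side is a unit of $\mathcal P$. Hence $\sum_{j\in J}R_jg_jT_j$ continues to an element of $\mathcal P$ in the variable $\tau$.

By (11), this sum equals $\sum_{j\in J}R_jg_j(T_j-1)$, which is exponentially small on the positive imaginary $t$-axis. By Lemma 8 it vanishes. Subtract $T_1$ times (11) and multiply by $e^{\kappa_1t\log t}$ to get
$$\sum_{j\in J\setminus\{1\}}R_je^{-b_jt}(T_j-T_1)\,G_j=0.$$
After clearing denominators, this is a shorter nontrivial relation, a contradiction. ∎

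## 4. Proofs of Theorem 2 and Corollary 3

An *exponential sum* is a finite sum $E=\sum C_je^{b_jt}$ with constant coefficients and distinct $b_j$. For $E\ne0$, let $I(E)$ be the smallest interval containing all $\operatorname{Im}b_j$ with $C_j\neq0$. Multiplying the parts with extreme imaginary frequencies shows that
$$I(E_1E_2)=I(E_1)+I(E_2).\tag{12}$$
We also use two standard facts. Distinct functions $e^{bt}$ are linearly independent over $\mathbb C(t)$. The sequences $(\omega^m)_{m\gg0}$, for distinct $\omega\ne0$, are linearly independent over $\mathbb C(m)$.

**Proof of Theorem 2.**

*Step 1: splitting into blocks.* Attach to each term $y^\mu L_{N,a}(cy^\lambda)$ a pair $(s,w)$ of affine functions of $t$:

- if $\lambda>0$, let $s=(t+\mu)/\lambda$ and $w=1+a-Ns$;
- if $\lambda<0$, let $w=(t+\mu)/\lambda$ and $s=1+a-Nw$.

In both cases $s$ and $1-w$ are forms. A term is determined by its pair, the sign of $\lambda$, and $c$. The terms of an identity that share a pair form a *block*.

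By (4) and (5), the transform of a block is
$$\Big(\frac{A}{\cos(\pi s/2)}+\frac B{\cos(\pi w/2)}\Big)\frac{\zeta(1-s)\zeta(1-w)}2.\tag{13}$$
Here $A$ is a linear combination of functions $c^{-s}$, and $B$ is a linear combination of functions $c^{-w}$, always with $\operatorname{Re}c>0$. The sums $A$ and $B$ determine the block.

By (4), the expression (13) equals $\phi\,\Gamma(s)\zeta(s)\zeta(1-w)$, where $\phi$ is a quotient of exponential sums. Proposition 7 therefore separates blocks with different values of $([s],\{s,1-w\})$.

Two distinct pairs share this value only if they are $(s,w)$ and $(1-w,1-s)$, with $1-w-s$ a nonzero integer. In that case we obtain $\phi_1\Gamma(s)+\phi_2\Gamma(1-w)=0$. The ratio $\Gamma(1-w)/\Gamma(s)$ is a nonconstant rational function. It cannot be a quotient of exponential sums, since the $e^{bt}$ are independent over $\mathbb C(t)$. So $\phi_1=\phi_2=0$.

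Hence every block is itself an identity, and satisfies
$$A\cos(\pi w/2)+B\cos(\pi s/2)=0,\qquad A\neq0,\quad B\ne0.\tag{14}$$

*Step 2: the parameters.* Suppose there is at most one point $t$ at which $s$ and $w$ are both odd integers. By (14), $A=\sum C_jc_j^{-s}$ vanishes at all large odd $s$. The numbers $c_j^2$ are distinct because $\operatorname{Re}c_j>0$. This forces $A=0$, a contradiction.

So there are two such points, and the slopes of $s$ and $w$ have ratio $q:-p$ for coprime positive integers $p,q$. Replacing $y$ by a positive power of $y$, and multiplying by a power of $y$, realizes any affine change of $t$ with positive slope. We may therefore move one such point to $t=0$ and assume that $s,w$ are given by (6).

*Step 3: the coefficients.* By (7), equation (14) becomes
$$(-1)^kAD_p=(-1)^lBD_q .$$
The functions $D_p$ and $D_q$ are Laurent polynomials in $e^{i\pi t/2}$. They have no common zero, because $\gcd(p,q)=1$. Choose Laurent polynomials $V_1,V_2$ with $V_1D_q+V_2D_p=1$. The exponential sum $E=(-1)^kAV_1+(-1)^lBV_2$ then satisfies
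$$A=(-1)^kED_q,\qquad B=(-1)^lED_p .$$

We have $I(A)\subset(-\pi q/2,\pi q/2)$ and $I(D_q)=[-\pi(q-1)/2,\pi(q-1)/2]$. By (12), $I(E)\subset(-\pi/2,\pi/2)$. Thus $E$ is a linear combination of functions $c^{-t}$ with $\operatorname{Re}c>0$.

By (8), the block with $E=1$ is the identity (1). Replacing $y$ by $cy$ in (1) multiplies both $A$ and $B$ by $c^{-t}$. So the block is a linear combination of these identities. ∎

**Proof of Corollary 3.** Each block of an identity is an identity involving $L_{p/q,a}$ and $L_{q/p,\hat a}$, where
$$q(1+a)=p(1+\hat a)=p+q-2h .$$
If $a=-2m-1$ and $\hat a=-2m'-1$, then $qm=pm'$ and $p+q$ is even. So $p$ and $q$ are odd, and $m,m'$ have equal $2$-adic valuations. If the valuations differ, no block mixes the two values of $a$, and the identity splits.

If the valuations agree, then $m/m'=p/q$ with $p,q$ odd, and (2) gives an identity involving both values. It does not split, because $\tilde F_+\ne0$ in (8). ∎

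## 5. Proof of Theorem 4

Put $u_i=N_it-a_i$ and $U=\{u_1,\dots,u_d\}$. Differentiating $\Theta$ replaces $u_i(t)$ by $u_i(t-1)$, which preserves (C) and (D).

Each set $\{n\in\mathbb Z:u_i(n)\in2\mathbb Z\}$ either is a residue class or has at most one element. Let $Q$ be a common modulus of these residue classes. Let $\Omega\subset\{0,\dots,Q-1\}$ be the set of residues they do not cover. Condition (D) says that $|\Omega|<Q/2$.

**Necessity.** We may assume that $\Theta$ itself occurs. After a change of variable, it occurs in a term with $\lambda=1$ and $\mu=0$.

A term with $\lambda>0$ has transform in $\mathcal K\,\Gamma(s)Z_V$, for a form $s$ and a multiset $V$ of forms. A term with $\lambda<0$ has transform proportional to $c^{-w}\Gamma(w)\prod_{v\in V}\zeta(1-v)$, where $w$ has negative slope. By (4) and the reflection formula, this lies in
$$\mathcal K\cdot\frac{\prod_{v\in V}\Gamma(v)}{\Gamma(1-w)}\,Z_V .$$
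By Proposition 7, the terms with $V=U$ and pattern $\mathbf 1_{\mathbb Z}$ form an identity $F$ by themselves.

The terms of $F_+$ have $s=t+n$ with $n\in\mathbb Z$, and are determined by $(n,c)$. The rational functions $\Gamma(t+n)/\Gamma(t)$ have distinct degrees. Therefore
$$\tilde F_+=A(t)\Gamma(t)Z_U(t),\qquad A=\sum_jR_j(t)c_j^{-t}\ne0,$$
with nonzero rational functions $R_j$ and distinct $c_j$ in the right half-plane. So $F_-$ contains a term. Its pattern gives $\sum_i[u_i]-[w]=\mathbf 1_{\mathbb Z}$, which is (C).

By Lemma 6, $\tilde F_+$ has finitely many poles. For $\rho\in\Omega$ and large $m$, we have $Z_U(\rho-Qm)\ne0$, so $A(\rho-Qm)=0$. That is,
$$\sum_jR_j(\rho-Qm)\,c_j^{-\rho}\,(c_j^Q)^m=0 .$$
Let $c_1$ have the least argument, and keep only the indices $j$ with $c_j^Q=c_1^Q$. Independence of the sequences $\omega^m$ gives $\sum_jR_j(t)c_j^{-\rho}=0$ identically in $t$.

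For these indices, $c_j=c_1e^{2\pi in_j/Q}$ with distinct integers $0\le n_j<Q/2$. The nonzero polynomial $\sum_jR_jX^{n_j}\in\mathbb C(t)[X]$ has degree less than $Q/2$. It vanishes at the $|\Omega|$ distinct points $e^{-2\pi i\rho/Q}$. This proves (D).

**Sufficiency.** Choose an affine function $w$ of slope $-\kappa<0$ with $[w]=\mathbf 1_P$. Comparing densities in (C) gives $\sum N_i=1+\kappa$. Put
$$A(t)=\prod_{\rho\in\Omega}\sin\frac{\pi(t-\rho)}Q .$$
Then $I(A)=[-\theta,\theta]$, where $\theta=\pi|\Omega|/Q<\pi/2$ by (D).

The exponential sum $A\prod_i\sin(\pi u_i/2)$ vanishes on $\mathbb Z$. Write it as $\sum_\nu e^{b_\nu t}Y_\nu(e^{2\pi it})$, with polynomials $Y_\nu$ and distinct $e^{b_\nu}$. Then each $Y_\nu(1)=0$. Hence
$$A\prod_i\sin(\pi u_i/2)=B\sin\pi t$$
for an exponential sum $B$. By (12), the endpoints of $I(B)$ are $\pm\big(\theta+\frac\pi2(1+\kappa)-\pi\big)$. So $I(B)\subset(-\pi\kappa/2,\pi\kappa/2)$.

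By (4) and the reflection formula,
$$A\,\Gamma(t)Z_U=\frac{\pi\prod_i2(2\pi)^{u_i-1}\Gamma(1-u_i)}{\Gamma(1-t)\Gamma(w)}\cdot B\,\Gamma(w)\prod_i\zeta(1-u_i).$$
Apply Proposition 7(1) in the variable $-t$. By (C), the fraction equals $e^{bt}R_1/R_2$, with $b$ real and $R_1,R_2$ nonzero polynomials. Thus
$$R_2A\,\Gamma(t)Z_U=R_1e^{bt}B\,\Gamma(w)\prod_i\zeta(1-u_i).$$

Expand $R_2\Gamma(t)$ in the functions $\Gamma(t+r)$, and $R_1\Gamma(w)$ in the functions $\Gamma(w+r)$, with $r\ge0$. By the bound on $I(A)$, the left side is the transform of a nonzero combination of terms $y^r\Theta^{(r)}(cy)$ with $\operatorname{Re}c>0$. By the bound on $I(B)$, the right side is the transform of a combination of terms with $\lambda=-1/\kappa$. Lemma 6 gives the required identity. ∎

## 6. Proof of Theorem 5

Put $w=1+a-Ns$. Choose $\sigma\in(-M,1-M)$ with $N\sigma<\operatorname{Re}a$. On the line $\operatorname{Re}s=\sigma$ we have $\operatorname{Re}w>1$ and $\operatorname{Re}(1-s)>1$.

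In the Mellin inversion formula for $L_{N,a}$, move the line of integration to $\operatorname{Re}s=\sigma$. The residues at $s=1,0,\dots,1-M$ and at $s=b$ give the first line of the theorem. By (4), what remains is
$$\frac1{2\pi i}\int_{(\sigma)}2\cos(\pi w/2)\,H(s)x^{-s}ds,\qquad H(s)=\Gamma(s)\zeta(s)(2\pi)^{-w}\Gamma(w)\zeta(w).$$
Telescoping gives
$$e^{\pm i\pi w/2}=2\cos\frac{\pi s}2\sum_{k=0}^{K-1}(-1)^ke^{\pm i\pi(w+(2k+1)s)/2}+(-1)^Ke^{\pm i\pi(1+a)/2}e^{\mp i\eta s}.\tag{15}$$
We insert (15) for both signs.

By (4), the $k$-th summand contributes the integrand
$$(-1)^kX_{k,\pm}^{1+a}\,(\mp2\pi iX_{k,\pm})^{-w}\,\Gamma(w)\zeta(w)\zeta(1-s).$$
Here $1-s=w/N-(b-1)$. Also $\operatorname{Re}(\mp iX_{k,\pm})>0$, because $0<2k+1\le N$. Mellin inversion in $w$ gives the Lambert series in the theorem, with the factor $1/N$.

The last term of (15) contributes $(-1)^Ke^{\pm i\pi(1+a)/2}$ times $\frac1{2\pi i}\int_{(\sigma)}H(s)z^{-s}ds$, where $z=xe^{\pm i\eta}$ and $|\eta|\le\pi/2$. With $\theta=\arg z/(N+1)$, substitute
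$$(2\pi)^{-w}\Gamma(w)\zeta(w)=\int_0^{\infty e^{-i\theta}}\frac{v^{a-Ns}}{e^{2\pi v}-1}\,dv .$$
On this ray $\arg(zv^N)=\theta$, and $|\theta|<\pi/2$. Since also $\operatorname{Re}a-N\sigma>0$, the double integral converges absolutely. Integrate in $s$ first, using
$$\frac1{2\pi i}\int_{(\sigma)}\Gamma(s)\zeta(s)\xi^{-s}ds=\frac1{e^\xi-1}-\sum_{n=0}^M\frac{B_n}{n!}\xi^{n-1}\qquad(\operatorname{Re}\xi>0).$$
The result is $\Psi(z)$. ∎

## References

- [BDG] S. Banerjee, A. Dixit, S. Gupta, *Explicit transformations for generalized Lambert series associated with the divisor function $\sigma_a^{(N)}(n)$ and their applications*, arXiv:2304.05923.
- [CCVW] P. Chavan, S. Chavan, C. Vignat, T. Wakhare, *Dirichlet series under standard convolutions: variations on Ramanujan's identity for odd zeta values*, arXiv:2107.06457.
- [CF] Y.-M. Chiang, S.-J. Feng, *Difference independence of the Riemann zeta function*, Acta Arith. 125 (2006), 317–329.
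- [DGKM] A. Dixit, R. Gupta, R. Kumar, B. Maji, *Generalized Lambert series, Raabe's integral and a two-parameter generalization of Ramanujan's formula for $\zeta(2m+1)$*, arXiv:1801.09181.
- [DKK] A. Dixit, A. Kesarwani, R. Kumar, *Explicit transformations of certain Lambert series*, arXiv:2012.12064.
- [DM] A. Dixit, B. Maji, *Generalized Lambert series and arithmetic nature of odd zeta values*, arXiv:1709.00022.
- [EKP] P. Etingof, D. Kazhdan, A. Polishchuk, *When is the Fourier transform of an elementary function elementary?*, arXiv:math/0003009.
- [F] J. Franke, *Ramanujan identities of higher degree*, Res. Number Theory 4 (2018).
- [H] C. Hardouin, *Hypertranscendance et groupes de Galois aux différences*, arXiv:math/0609646.
- [K] E. Krätzel, *Dedekindsche Funktionen und Summen, I*, Period. Math. Hungar. 12 (1981), 113–123.
- [KTY] S. Kanemitsu, Y. Tanigawa, M. Yoshimoto, *On the values of the Riemann zeta-function at rational arguments*, Hardy–Ramanujan J. 24 (2001).
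- [P] W. Y. Pong, *Applications of differential algebra to algebraic independence of arithmetic functions*, arXiv:1504.03263.
- [Z] D. Zagier, *Power partitions and a generalized eta transformation property*, Hardy–Ramanujan J. 44 (2021).
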